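\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Cl}{Claim}
\theoremstyle{remark}
\newtheorem{Qu}[Thm]{Question}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\bd}{\partial}

\begin{document}
\title{Manifolds with prescribed discontinuous isoperimetric profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$ we determine the isoperimetric profiles of the complete $n$-manifolds of infinite volume that have no isoperimetric regions. They are exactly the left-continuous subadditive functions which obey the bound given by small geodesic balls. Each is realized by a negatively curved surface if $n=2$, and by a metric on $\R^n$ if $n\ge3$. It follows that the possible sets of discontinuities of a profile are exactly the countable sets. We also show that a lower Ricci bound alone makes the profile continuous, which answers a question of Nardulli and Pansu.
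\end{abstract}
\maketitle

\section{Introduction}

The isoperimetric profile records the best isoperimetric inequality that holds on a manifold, and it is natural to ask which functions arise in this way. In this paper we use expanders to realize a large class of functions exactly.

Let $M$ be a complete connected Riemannian manifold of dimension $n\ge2$. We write $|E|$ for the volume of $E\subset M$, $P(E)$ for its perimeter and $P(E;U)$ for its perimeter in $U$. The profile of $M$ is
$$I_M(t)=\inf\{P(E):|E|=t\},\qquad 0<t<|M|,$$
and a set attaining the infimum is an \emph{isoperimetric region}. The function $I_M$ is upper semicontinuous, and it does not change if one allows only open sets with smooth boundary, or only compact smooth domains \cite[Theorem 1 and Corollary 1]{FN}. We put $\alpha=(n-1)/n$ and write $c_nt^\alpha$ for the profile of $\R^n$.

\begin{Def}
A function $f:(0,\infty)\to[0,\infty)$ is \emph{admissible} (in dimension $n$) if it is left-continuous, if $f(s+t)\le f(s)+f(t)$ for all $s,t$, and if there is a $C$ such that $f(t)\le c_nt^{\alpha}(1+Ct^{2/n})$ for all small $t$.
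\end{Def}

The profile is known to be continuous for compact manifolds \cite{Ga}, for manifolds of finite volume \cite{NR}, and for Hadamard manifolds and manifolds of positive sectional curvature \cite{Ri}. Adams, Morgan and Nardulli \cite{AMN} found a discontinuous profile on a manifold with density. Nardulli and Pansu \cite{NP} gave a Riemannian example in dimension $3$, made of Heisenberg nilmanifolds, and Papasoglu and Swenson \cite{PS} gave one in dimension $2$, made from expander graphs. These constructions exhibit one jump and do not compute the profile. Grimaldi and Pansu \cite{GP} prescribed smooth convex profiles on certain surfaces, and the zero profile on every open manifold.

Our main result is that \emph{a function is the profile of a complete $n$-manifold of infinite volume without isoperimetric regions if and only if it is admissible} (Theorems \ref{real} and \ref{nec}). The manifold can be taken to be a surface of negative curvature if $n=2$, and diffeomorphic to $\R^n$ if $n\ge3$. This strengthens the surface theorem of \cite{PS} and the theorem of \cite{NP}. For instance, a profile can jump at every rational volume, or be continuous and nowhere differentiable. We deduce that the sets of discontinuities of profiles of complete manifolds of infinite volume are exactly the countable sets (Corollary \ref{count}).

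Mu\~noz Flores and Nardulli \cite{FN} proved that $I_M$ is locally $\alpha$-H\"older if the Ricci curvature and the volumes of unit balls are both bounded below; see \cite{APPS} for finer results under the same hypotheses. Nardulli and Pansu \cite[Question 3]{NP} asked whether the volume bound can be dropped when isoperimetric regions exist, and the problem is raised again in \cite{FN} and \cite{PS}. We show that it can always be dropped. The same argument shows that an orientable surface with discontinuous profile must have infinite genus (Theorem \ref{hold}).

The idea of sending to infinity pieces that are easy to cut off but hard to cut through comes from \cite{AMN}, \cite{NP} and \cite{PS}. To obtain an exact profile we need two more things: the cost of cutting off a piece must be prescribed, and the sharp isoperimetric constant must survive at all small scales. In section 2 we reduce the construction to pieces with these properties, and we build the pieces in sections 3 and 4. Section 5 contains the restrictions on profiles. Unless stated otherwise, sets have finite volume and perimeter, and we use the standard theory of such sets \cite{Ma}.

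\section{Manifolds with prescribed profile}

Let $J_\kappa$ be the profile of the simply connected $n$-manifold of curvature $-\kappa<0$, which is attained by balls. It is increasing and strictly concave in $t$, and strictly increasing in $\kappa$. We have $J_\kappa(t)=\kappa^{-(n-1)/2}J_1(\kappa^{n/2}t)$ and $J_\kappa(t)/t\to(n-1)\sqrt\kappa$ as $t\to\infty$. As $t\to0$, $J_1(t)=c_nt^\alpha(1+(b_n+o(1))t^{2/n})$ with $b_n>0$.

Let $f$ be admissible, set $f(0)=0$, and write $s=t^{2/n}$. By subadditivity $f$ grows at most linearly, so $f(t)\le c_nt^\alpha(1+C\min(s,\sqrt s))$ for all $t$. The facts above give $J_\kappa(t)\ge c_nt^\alpha(1+c\sqrt\kappa\min(s,\sqrt s))$ for $\kappa\ge1$, with $c=c(n)>0$. So $f\le J_\kappa$ for large $\kappa$. After rescaling we may assume that $f\le J_{1/4}$. From now on $J=J_{1/2}$, and $\HH^n$ has curvature $-1$. Note that
\begin{equation}\label{gap}
\inf_{t\ge\tau}\frac{J(t)-J_{1/4}(t)}{t}>0\qquad\text{for every }\tau>0.
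\end{equation}

We call $X$ \emph{standard} if it is a connected Riemannian manifold obtained from $\HH^n$ by replacing a closed ball with a compact piece, the \emph{core}. Given $v,H>0$ and $a>\delta>0$, put
$$F(t)=\min\{J(t),\ a-\delta+J((t-v)_+)+H(v-t)_+\}.$$

\begin{Def}
A \emph{$(v,a,\delta,H)$-bubble} is a standard manifold $X$ with $I_X\ge F$ whose core contains a smooth domain $G$ with $\big||G|-v\big|<\delta$ and $P(G)<a+\delta$.
\end{Def}

Propositions \ref{two} and \ref{high} show that bubbles exist for all values of the parameters. Here we show that this is enough. The following lemma lets us split a set without losing the sharp constant.

\begin{Lem}\label{cut}
Let $h:X\to[0,1]$ be $\lambda$-Lipschitz and let $E\subset X$. There is $u\in(0,1)$ such that $E'=E\cap\{h<u\}$ and $E''=E\cap\{h>u\}$ satisfy $|E'|+|E''|=|E|$ and
\begin{equation}\label{cost}
P(E')+P(E'')\le P(E)+4n\lambda|E|^{1/n}\min(|E'|,|E''|)^\alpha .
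\end{equation}
Moreover there is $\tau(\lambda)\in(0,1]$, depending only on $n$ and $\lambda$, with the following property. If $|E|\le\tau(\lambda)$, $P(E')\ge J(|E'|)$ and $P(E'')\ge J(|E''|)$, then $P(E)\ge J(|E|)$.
\end{Lem}

\begin{proof}
Let $t=|E|$ and $m(u)=|E\cap\{h<u\}|$. By the coarea formula, for almost every $u$ the cut adds at most $2\lambda m'(u)$ to the total perimeter. If $m$ equals $0$ or $t$ on an interval, we choose $u$ there. Otherwise
$$\int_0^1\frac{m'\,du}{\min(m,t-m)^\alpha}\le\int_0^t\frac{ds}{\min(s,t-s)^\alpha}<2nt^{1/n},$$
so \eqref{cost} holds for a set of $u$ of positive measure.

For $x\le y$ and $x\le1$, concavity gives
$$J(x)+J(y)-J(x+y)\ge2J(x)-J(2x)\ge cx^\alpha$$
with $c=c(n)>0$. So we may take $\tau(\lambda)=\min\{1,(c/4n\lambda)^n\}$.
\end{proof}

We say that a standard manifold $X$ is \emph{good} if there are $\tau,\eta>0$ such that $I_X\ge J$ on $(0,\tau]$ and $I_X(t)\ge f(t)+\eta t$ for $t\ge\tau$. In this case $I_X\ge f$. By \eqref{gap}, $\tau$ can be made as small as we like by decreasing $\eta$.

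\begin{Lem}\label{glue}
Let $X$ and $Y$ be good. Form $Z$ by inserting their cores into $\HH^n$ at distance $2L$ from each other. If $L$ is large then $Z$ is good.
\end{Lem}

\begin{proof}
Choose $\tau\le\tau(1)$ and $\eta$ such that both profiles are at least $J$ on $(0,\tau]$ and at least $f(t)+\eta t$ for $t\ge\tau/2$. Let $L\ge1$. Cut $E\subset Z$ by Lemma \ref{cut}, using $h=\min(1,L^{-1}d(\cdot,K))$ where $K$ is the core of $X$. We may regard $E'$ as a subset of $X$ and $E''$ as a subset of $Y$. If $|E|\le\tau$ then $P(E)\ge J(|E|)$. If $|E|\ge\tau$, one of the two pieces has volume at least $|E|/2$, so
$$P(E)\ge f(|E'|)+f(|E''|)+\frac\eta2|E|-\frac{4n}{L}|E|\ge f(|E|)+\frac\eta4|E|$$
once $L\ge16n/\eta$.
\end{proof}

\begin{Thm}\label{real}
Let $n\ge2$ and let $f$ be admissible. There is a complete connected Riemannian $n$-manifold $M$ of infinite volume with $I_M=f$ and with no isoperimetric region. If $n=2$, $M$ is orientable and its curvature is bounded above by a negative constant. If $n\ge3$, $M$ is diffeomorphic to $\R^n$.
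\end{Thm}

\begin{proof}
Fix $v,\delta>0$ and let $a=f(v)+3\delta$. Since $f$ is bounded on $(0,v]$ and left-continuous at $v$, there is an $H$ such that $f(t)\le f(v)+\delta+H(v-t)$ for $t\le v$. For $t>v$ we have $f(t)\le f(v)+J_{1/4}(t-v)$. So the second entry in the definition of $F$ is at least
$$f(t)+\delta+(J-J_{1/4})((t-v)_+).$$
By \eqref{gap}, a $(v,a,\delta,H)$-bubble is therefore good.

Let $(v_k)$ list each positive rational infinitely often. Let $X_k$ be a bubble as above with $v=v_k$ and $\delta=1/k$, and let $G_k$ be its domain. We define good manifolds $M_k$ with cores $K_k$, starting with $M_1=X_1$. Given $M_k$, choose $\eta_k\in(0,1]$ such that
$$I_{M_k}(t)\ge f(t)+\eta_kt\qquad\text{for }t\ge1/k.$$
Let $M_{k+1}$ be obtained from $M_k$ and $X_{k+1}$ by Lemma \ref{glue}, with $L=L_k\ge k/\eta_k$. Choose its core $K_{k+1}$ to contain the core of $X_{k+1}$ and the $L_k$-neighbourhood of $K_k$.

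Let $M=\bigcup K_k$. It is complete because $d(K_k,M\setminus K_{k+1})\ge1$. It contains arbitrarily large hyperbolic balls that miss all the $G_k$. Its curvature and topology are as stated, by Propositions \ref{two} and \ref{high}.

Let $t>0$, and let $v<t$ be rational. For large $k$ with $v_k=v$, the union of $G_k$ and a hyperbolic ball of volume $t-|G_k|$ is a competitor for $I_M(t)$. So $I_M(t)\le f(v)+J_1(t-v)$. Letting $v\uparrow t$ gives $I_M(t)\le f(t)$.

Now let $E\subset M$ have volume $t>0$. Cut it into $E_k'$ and $E_k''$ using $h=\min(1,L_k^{-1}d(\cdot,K_k))$. Then $E_k'$ may be regarded as a subset of $M_k$, $|E_k'|\to t$, and
$$P(E)\ge P(E_k')+P(E_k'')-4n\eta_kt/k.$$
Since $P(E_k')\ge f(|E_k'|)$, left-continuity gives $P(E)\ge f(t)$. This holds for every set, and in particular for $E_k''$. So for large $k$
$$P(E)\ge f(|E_k'|)+\eta_kt/2+f(|E_k''|)-4n\eta_kt/k>f(t).$$
Hence $I_M=f$, and the infimum is never attained.
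\end{proof}

In the next two sections $v,a,\delta,H$ are fixed. We will use the function
$$F_1(t)=\min\{J_1(t),\ a-\delta/2+J_1((t-v)_+)+H(v-t)_+\}.$$
Both $F$ and $F_1$ are continuous, and $F_1>F$ on $(0,\infty)$. Since $J_1/J\to\sqrt2$ at infinity, we may fix $V>2(v+1)$ such that
\begin{equation}\label{large}
0.9\,J_1(0.9\,t-v-1)-a-1\ge J(t)\qquad\text{for }t\ge V.
\end{equation}

\section{Bubbles in dimension 2}

As in \cite{PS}, we rely on expanders. There are $h_0\in(0,1]$ and a sequence of closed orientable hyperbolic surfaces $N$, with injectivity radius tending to infinity, such that $P(A)\ge h_0|A|$ whenever $|A|\le|N|/2$. One can take the principal congruence covers of a compact arithmetic surface. Their systoles tend to infinity \cite{BuS}. They have a uniform spectral gap by the theorems of Selberg and Jacquet--Langlands (see \cite{Lu}), and Buser's inequality \cite{Bu} then gives $h_0$.

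Put $R=4/h_0$ and $s=64\pi/h_0$, and define $r_0$ by $2\pi\sinh r_0=s$. Take $N$ far along the sequence and set
$$T=\sqrt{|N|/v},\qquad k=\lceil aT/s\rceil,\qquad \ell=s/T,\qquad H_T=h_0T/2.$$
Since $k=O(\sqrt{|N|})$, we can choose $k$ disjoint embedded discs of radius $r_0+R+s$ in $N$. Remove the concentric open discs of radius $r_0$ and multiply all lengths by $1/T$. We get a surface $G$ of curvature $-T^2$ with $k$ boundary circles of length $\ell$. Its area is $v-\sigma$ with $\sigma=O(1/T)$, and $a\le k\ell<a+\ell$. We take $T$ so large that
$$H_T\ge\max(H,2),\qquad \ell\le1/2,\qquad \ell+(H+1)\sigma<\delta/2.$$

Let $Y$ be $\HH^2$ with $k$ open discs $D_1,\dots,D_k$ of circumference $\ell$ removed, at mutual distances greater than $a+J_1(V+1)+1$. Glue $G$ to $Y$ along the boundary circles to obtain an orientable surface $X_0$.

Near each circle the metric is $dr^2+\varphi(r)^2d\theta^2$ with $\theta\in\R/\Z$. Here $\varphi=2\pi\sinh(r_1+r)$ for $r\ge0$, where $2\pi\sinh r_1=\ell$, and $\varphi=2\pi T^{-1}\sinh(r_0-Tr)$ for $r\le0$. The corner at $r=0$ is convex, so $\varphi''\ge\varphi$ as distributions. Mollification preserves this inequality and converges in $C^2$ away from $0$. So we can patch a mollification of $\varphi$ near $0$ to $\varphi$ itself. For any $\epsilon>0$ this gives a smooth standard surface $X$ of curvature at most $-1/2$ that is $(1+\epsilon)$-bi-Lipschitz to $X_0$.

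\begin{Prop}\label{two}
For small $\epsilon$ the surface $X$ is a $(v,a,\delta,H)$-bubble.
\end{Prop}

\begin{proof}
The domain $G$ has the required area and boundary length. The lower bound for $I_X$ rests on a trace inequality with constant $1$.

\begin{Lem}\label{trace}
Let $A\subset G$ be a piecewise smooth domain with $|A|\le v/2$, and let $b(A)$ be the length of $A\cap\bd G$. Then $P(A;\operatorname{int}G)\ge b(A)+H_T|A|$.
\end{Lem}

\begin{proof}
We work in $N$, before rescaling. Let $\rho$ be the distance to the nearest centre, let $\chi=\min(1,(\rho-r_0)_+/R)$, and let $\Gamma=\bd A\cap\operatorname{int}G$. The Cheeger inequality for the level sets of $\chi1_A$ gives
$$\int_\Gamma\chi\ge\int_A(h_0\chi-|\nabla\chi|).$$
We have $\Delta\rho=\coth\rho\ge1$ where $\chi<1$. So the divergence theorem for $(1-\chi)\nabla\rho$ gives
$$\int_\Gamma(1-\chi)\ge b(A)+\int_A(1-\chi-|\nabla\chi|).$$
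Adding, the length of $\Gamma$ is at least $b(A)+(h_0-2/R)|A|=b(A)+h_0|A|/2$. Now rescale.
\end{proof}

Put $\tau=8\pi/H_T^2$. For $t\ge\tau$ we have $J_1(t)/t=\sqrt{1+4\pi/t}\le H_T$.

\begin{Cl}
In $X_0$, every compact smooth domain $E$ of area $t\in[\tau,V+1]$ that is transverse to $\bd G$ satisfies $P(E)\ge F_1(t)$.
\end{Cl}

\begin{proof}
Let $x=|E\cap Y|$. Suppose first that $y=|E\cap G|\le v/2$. By Lemma \ref{trace} and the concavity of $J_1$,
$$P(E)\ge P_{\HH^2}(E\cap Y)+H_Ty\ge J_1(x)+H_Ty\ge(x+y)\frac{J_1(t)}t=J_1(t).$$

Otherwise we set $y=|G\setminus E|\le v/2$ and $Z=(E\cap Y)\cup\bigcup D_i\subset\HH^2$. Lemma \ref{trace} for $G\setminus E$ gives $P(E)\ge P_{\HH^2}(Z)+H_Ty$. We show that
$$P_{\HH^2}(Z)\ge a-\ell+J_1(x).$$
We may assume that $P_{\HH^2}(Z)\le a+J_1(V+1)$. Then no component of $Z$ contains two of the discs, since its diameter is less than its perimeter. Let $d_0=|D_i|$, so that $J_1(d_0)=\ell$. Let $d_0+x_i$ be the area of the component containing $D_i$, and let $x_0$ be the total area of the other components. By concavity,
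$$P_{\HH^2}(Z)\ge J_1(x_0)+\sum_{i=1}^kJ_1(d_0+x_i)\ge(k-1)\ell+J_1(d_0+x)\ge a-\ell+J_1(x).$$
Finally $t=x+v-\sigma-y$, so $(t-v)_+\le x$ and $(v-t)_+\le y+\sigma$. As $\ell+H\sigma<\delta/2$, the claim follows.
\end{proof}

Now let $E$ be a compact smooth domain in $X$, of area $t$. Since $F$ is continuous we may assume that $E$ is transverse to $\bd G$. There are three cases.

\textit{Case 1.} $2\tau\le t\le V$. On this compact interval $F_1>F$, so the claim gives $P(E)\ge F(t)$ if $\epsilon$ is small.

\textit{Case 2.} $t\ge V$. In $X_0$ we have $P(E)\ge J_1(|E\cap Y|)-k\ell$. So $P(E)\ge J(t)$ in $X$, by \eqref{large}.

\textit{Case 3.} $t\le2\tau$. Since $J(2\tau)\le2\tau H_T=\ell/2$, we may assume that $P(E)<\ell/2$. Each boundary curve of $E$ then has length less than $\ell$ in $X_0$. Such a curve lies in an embedded disc in $Y$ or in $G$, or else in one of the collars $\{|r|<\ell\}$. In a collar $\varphi\ge\ell$, so the curve cannot wind around it. Thus every boundary curve of $E$ bounds a disc in $X$.

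Since $X$ is not closed, each component of $E$ lies in the disc bounded by one of its own boundary curves. A disc of curvature at most $-1/2$ and area $A$ has boundary length at least $\sqrt{4\pi A+A^2/2}=J(A)$, by Bol's inequality \cite[\S2]{BZ}. Summing over the components gives $P(E)\ge J(t)$.
\end{proof}

\section{Bubbles in $\R^n$}

Let $n\ge3$ and $d=n-1$. The complement of a totally geodesic $\HH^{n-2}$ in $\HH^n$ is $B\times\R/\Z$, where $(B,g_B)$ is an open half-space of $\HH^d$. The metric is
$$g_{\rm hyp}=g_B+\ell^2d\theta^2,\qquad \ell=2\pi\sinh d(\cdot,\bd B).$$
The axis $\HH^{n-2}$ has codimension $2$ and does not contribute to perimeters. We will change the metric only over a compact subset of $B$. For $U\subset B$ write $\hat U=U\times\R/\Z$, and fix global coordinates $x_1,\dots,x_d$ on $B$.

The bubble will be a thin solid torus whose inner fibres are very long, so that the fibre length plays the role of the density in \cite{AMN}. To prevent cuts across the fibres we twist the metric. This is a local version of the Heisenberg geometry used in \cite{NP}.

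For a bounded set $E$, let $w(x)\in[0,1]$ be the measure of its slice over $x\in B$, and let $E^*=\{|\theta|<w(x)/2\}$. Part (a) of the next lemma is symmetrization in fibre bundles, as in Morgan, Howe and Harman \cite{MHH}.

\begin{Lem}\label{twist}
Let $b$ be a metric and $q$ a positive function on $B$, smooth and equal to $g_B$ and $\ell$ outside a compact set. Let $U\Subset B$, and let $\zeta\in C_c^\infty(B)$ equal $1$ near $\overline U$. The metrics
$$g_\Lambda=b+q^2(d\theta+\Lambda\zeta x_1dx_2)^2$$
all have the same volume form. Their perimeters $P_\Lambda$ satisfy, for every bounded $E$:

(a) $P_\Lambda(E)\ge P_0(E^*)\ge\int_Bq|Dw|_b$;

(b) $\int_Uw(1-w)\le C\Lambda^{-1/2}P_\Lambda(E)$ for $\Lambda\ge\Lambda_0$, with $C$ and $\Lambda_0$ independent of $E$ and $\Lambda$.
\end{Lem}

\begin{proof}
The volume form is $q\,d{\rm vol}_b\,d\theta$. Let $\xi$ be a vector field and $\gamma\ge0$ a function on $B$, both smooth with compact support, such that $|\xi|^2+\gamma^2\le1$. The horizontal lift $\tilde\xi$ has divergence $q^{-1}\dv(q\xi)$. Almost every slice with $0<w<1$ has at least two boundary points. If $\nu$ is the outer normal of $E$, we get
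$$P_\Lambda(E)\ge\int_{\bd^*E}\Big(\langle\tilde\xi,\nu\rangle+\gamma\,|\langle q^{-1}\bd_\theta,\nu\rangle|\Big)\ge\int_Bw\dv(q\xi)+2\int_{\{0<w<1\}}\gamma .$$
The supremum of the right side is the total variation of the vector measure $(qDw,\,2\cdot1_{\{0<w<1\}}{\rm vol}_b)$. By the formula for the area of a $BV$ graph, this is $P_0(E^*)$. This proves (a).

Where $\zeta=1$, the fields $\bd_1$ and $\bd_2-\Lambda x_1\bd_\theta$ are horizontal, so their lengths are bounded independently of $\Lambda$. Their flows preserve $dx\,d\theta$. The commutator of their time-$s$ flows is the shift $\theta\mapsto\theta-\Lambda s^2$. So for small $s$
$$\int_{\hat U}|1_E(x,\theta-\Lambda s^2)-1_E(x,\theta)|\,dx\,d\theta\le CsP_\Lambda(E).$$
Average over $\Lambda s^2\in[0,1]$. The left side becomes $2\int_Uw(1-w)\,dx$, and $s\le\Lambda^{-1/2}$.
\end{proof}

We now choose the torus. For small $\rho>0$ there is, by continuity, a point $p$ with $d(p,\bd B)\ge3$ such that the open ball $D=B(p,\rho)$ satisfies $\int_{\bd D}\ell=a$. Put $W=v/|D|$ and $r=d(\cdot,p)$, and regard $r$ also as a function on $\HH^n$. On $B(p,2)$ we have $|\nabla\log\ell|\le2$. So $\ell\le C\rho^{1-d}$ there, while $W\ge c\rho^{-d}$. Thus as $\rho\to0$
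\begin{equation}\label{W}
W\to\infty\qquad\text{and}\qquad W/\sup_{B(p,2)}\ell\to\infty .
\end{equation}

\begin{Lem}\label{tube}
If $\rho$ is small enough, the following hold.

(a) Every bounded $Z\subset\HH^n$ with $Z\supset\hat D$ and $|Z|\le V+v+1$ satisfies $P(Z)\ge a-\delta/2+J_1(|Z|)$.

(b) Let $w\in BV(D)$ take values in $[0,1]$, and let $\beta=\int_Dw(1-w)$. There is $e\in\{0,1\}$ such that, with $y=W\int_D|w-e|$,
$$W\int_D|Dw|\ge\int_{\bd D}\ell\,|w-e|+J_1(y)+Hy-C_\rho\sqrt\beta,$$
where $C_\rho$ does not depend on $w$.
\end{Lem}

\begin{proof}
(a) We may assume that $P(Z)\le a+J_1(V+v+1)$. For $0<r\le1$,
$$\Delta_{\HH^n}r=(d-1)\coth r+\bd_r\log\ell\ge1/r-2.$$
So the field $(1-r)_+\nabla r$ has divergence at least $1/r-4$ on $\{r<1\}$. Its singular set has codimension $d\ge2$, so the divergence theorem applies and gives
$$\int_{Z\cap\{r<1\}}\frac1r\le P(Z)+4|Z|\le C_0,$$
with $C_0$ independent of $\rho$ and $Z$. Hence $|Z\cap\{r<\sqrt\rho\}|\le C_0\sqrt\rho$. By the coarea formula we can cut $Z$ along a level $\{r=u\}$, with $\rho<u<\sqrt\rho$, that meets $Z$ in area at most $2C_0/\log(1/\rho)$.

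The inner piece $Z'$ contains $\hat D$, and $\Delta r\ge0$ on it. So $P(Z')\ge\int_{Z'}\Delta r\ge\int_{\hat D}\Delta r=a$. The outer piece has perimeter at least $J_1(|Z|)-J_1(C_0\sqrt\rho)$. All the errors tend to $0$ with $\rho$.

(b) Here $C$ denotes constants depending only on $n$, and $d'=d/(d-1)\le2$. Let $m$ be the mean of $w$. The Sobolev--Poincar\'e and trace inequalities on a small ball give
$$\|w-m\|_{d'}+\int_{\bd D}|w-m|+\frac1\rho\int_D|w-m|\le C\int_D|Dw|.$$
Let $e\in\{0,1\}$ be nearest to $m$. Since $t(1-t)$ is $1$-Lipschitz on $[0,1]$,
$$|m-e||D|\le2m(1-m)|D|\le2\beta+2\int_D|w-m|.$$
Both $|D|^{1/d'}$ and $|\bd D|$ are at most $C|D|/\rho$. It follows that
$$\|w-e\|_{d'}+\int_{\bd D}|w-e|\le C\int_D|Dw|+C\beta/\rho .$$
Also $\int_D|w-e|^{d'}\ge\int_D|w-e|^2=y/W-\beta$. Therefore
$$CW\int_D|Dw|\ge W^{1/d}y^{1-1/d}+W\int_{\bd D}|w-e|-C_\rho\sqrt\beta .$$
We have $y\le v$, and $J_1(y)+Hy$ is at most a constant times $y^{1-1/d}$ on $[0,v]$. So (b) follows from \eqref{W}.
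\end{proof}

Fix such a $\rho<1/8$, with $\ell\le W$ on $B(p,2)$. For small $\epsilon>0$ let $D_\epsilon=B(p,\rho+\epsilon)$. Choose a smooth $\ell_1$ with $\ell_1=W$ on $D$, $\ell\le\ell_1\le W$ on $D_\epsilon$, and $\ell_1=\ell$ outside $D_\epsilon$.

The metric $g_B+\ell_1^2d\theta^2$ may have large positive scalar curvature somewhere, and then small balls would violate the bound $I_X\ge J$. We remove this curvature by a $C^0$-small perturbation. Such perturbations exist in general by work of Lohkamp \cite{Lo}. We need one that is a warped product, so we construct it directly.

\begin{Lem}\label{scal}
There are $\varphi,\psi\in C_c^\infty(B(p,1/2))$ with $|\varphi|,|\psi|\le\epsilon$, and a number $\tau_0>0$, such that for the metric
$$g_0=e^{2\varphi}g_B+e^{2\psi}\ell_1^2d\theta^2$$
every $E\subset\{r\le1\}$ with $|E|\le\tau_0$ satisfies $P(E)\ge J(|E|)$.
\end{Lem}

\begin{proof}
Let $\lambda=\log\ell_1$, and let $S$ be the scalar curvature of $g_B+\ell_1^2d\theta^2$. The formulas for conformal changes and warped products give, with all operators taken in $g_B$,
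\begin{align*}
e^{2\varphi}\Scal(g_0)={}&S-2\Delta\big((d-1)\varphi+\psi\big)-(d-1)(d-2)|\nabla\varphi|^2-2|\nabla\psi|^2\\
&-4\langle\nabla\lambda,\nabla\psi\rangle-2(d-2)\langle\nabla\varphi,\nabla\lambda+\nabla\psi\rangle .
\end{align*}
For $\chi\in C_c^\infty(B(p,1/2))$ and large $N$, put $\varphi=N^{-1}\chi\sin Nx_1$ and $\psi=-(d-1)\varphi+\omega$, where
$$\omega=N^{-2}\Big(-d\,\chi\frac{\langle\nabla\lambda,\nabla x_1\rangle}{|\nabla x_1|^2}\cos Nx_1+\frac{d(d-1)}{16}\chi^2\cos2Nx_1\Big).$$
Then $\nabla\omega=O(1/N)$ and $\nabla\varphi=\chi\cos(Nx_1)\nabla x_1+O(1/N)$. Hence
\begin{align*}
e^{2\varphi}\Scal(g_0)&=S-2\Delta\omega-d(d-1)|\nabla\varphi|^2+2d\langle\nabla\lambda,\nabla\varphi\rangle+O(1/N)\\
&=S-\tfrac12d(d-1)\chi^2|\nabla x_1|^2+O(1/N),
\end{align*}
because $-2\Delta\omega$ cancels the oscillating terms. Outside $D_\epsilon$ we have $S=-n(n-1)$. Take $\chi$ large on $\overline{D_\epsilon}$, and then take $N$ large. We get $|\varphi|,|\psi|\le\epsilon$ and $\Scal(g_0)<-n(n-1)/2$ everywhere.

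We now use a theorem of Druet \cite[Theorem 1]{Dr}: if $\Scal(x)<-n(n-1)\kappa$, then there is $r_x>0$ such that every domain $E$ in the ball of radius $r_x$ about $x$ satisfies $P(E)\ge J_\kappa(|E|)$. We take $\kappa=1/2$. By approximation the inequality holds for all sets compactly contained in that ball.

Cover $\{r\le1\}$ by finitely many of the balls of radius $r_x/3$. For each of them in turn, apply Lemma \ref{cut} with a function that is $0$ on it and $1$ outside the concentric ball of radius $2r_x/3$. Druet's inequality applies to $E'$, while $E''$ is covered by the remaining balls. Induction on the number of balls gives $\tau_0$.
\end{proof}

Finally we twist $g_0$ as in Lemma \ref{twist}, with $U=B(p,1)$. The resulting metric $g_\Lambda$ on $\R^n$ is hyperbolic outside a compact set.

\begin{Prop}\label{high}
If $\epsilon$ is small, and $\Lambda$ is then taken large, $X=(\R^n,g_\Lambda)$ is a $(v,a,\delta,H)$-bubble.
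\end{Prop}

\begin{proof}
Let $G=\overline{D_\epsilon}\times\R/\Z$. It is a union of fibres, so its volume and perimeter do not depend on $\Lambda$. They tend to $v$ and $a$ as $\epsilon\to0$. Let $E$ be a bounded set of volume $t$. We will choose a threshold $\tau_1\le\min(\tau(4),V)$ that does not depend on $\epsilon$ or $\Lambda$.

\textit{Case 1.} $t\le\tau_1$. Cut $E$ by Lemma \ref{cut}, using the function of $r$ that rises linearly from $0$ at $r=1/2$ to $1$ at $r=3/4$. It is $4$-Lipschitz for every $\Lambda$. The metric $g_0$ is hyperbolic on $\{r>1/2\}$, so $P_\Lambda(E'')\ge J_1(|E''|)$ by Lemma \ref{twist}(a). It remains to show that $P_\Lambda(E')\ge J(|E'|)$.

If $|E'|\le\tau_0$, this follows from Lemmas \ref{twist}(a) and \ref{scal}. Otherwise we may assume that $P_\Lambda(E')\le J(1)$. Let $w$ be the slice function of $E'$, which has compact support in $U$. Then $2W\int w\ge|E'|>\tau_0$. For large $\Lambda$, Lemma \ref{twist}(b) gives $\int w(1-w)\le\frac12\int w$. Hence
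$$\int w^{d/(d-1)}\ge\int w^2\ge|E'|/4W.$$
Lemma \ref{twist}(a) and the Sobolev inequality in $U$ now give $P_\Lambda(E')\ge c|E'|^{1-1/d}$, with $c>0$ independent of $\epsilon$ and $\Lambda$. Since $1-1/d<\alpha$, we can choose $\tau_1$ so that $cu^{1-1/d}\ge J(u)$ for $u\le\tau_1$. Thus $P_\Lambda(E)\ge J(t)$.

\textit{Case 2.} $t\ge V$. For small $\epsilon$ we have $P_\Lambda(E)\ge0.9\,P_{\rm hyp}(E^*)$, since $\ell_1\ge\ell$. The hyperbolic volume of $E^*$ is at least $0.9\,t-v-1$. So $P_\Lambda(E)\ge J(t)$ by \eqref{large}.

\textit{Case 3.} $\tau_1\le t\le V$. We may assume that $P_\Lambda(E)\le J(V)$. Apply Lemma \ref{tube}(b) to the slice function $w$ of $E$, obtaining $\beta$, $e$ and $y$. Let $x$ be the hyperbolic volume of $E^*\setminus\hat D$, and let $t'=x+W\int_Dw$. Then $t'-t\to0$ as $\epsilon\to0$, uniformly in $E$ and $\Lambda$.

Put $Z=E^*\setminus\hat D$ if $e=0$, and $Z=E^*\cup\hat D$ if $e=1$. Taking the trace of $w$ from inside $D$, we have
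$$P_{\rm hyp}(Z)\le P_{\rm hyp}(E^*;\R^n\setminus\hat D)+\int_{\bd D}\ell\,|w-e|.$$
Since $\ell_1\ge\ell$ everywhere and $\ell_1=W$ on $D$, Lemmas \ref{twist}(a) and \ref{tube}(b) give
\begin{align*}
e^{n\epsilon}P_\Lambda(E)&\ge P_{\rm hyp}(E^*;\R^n\setminus\hat D)+W\int_D|Dw|\\
&\ge P_{\rm hyp}(Z)+J_1(y)+Hy-C_\rho\sqrt\beta .
\end{align*}
If $e=0$, then $t'=x+y$ and $P_{\rm hyp}(Z)+J_1(y)\ge J_1(t')$. If $e=1$, then $t'=x+v-y$, and Lemma \ref{tube}(a) gives $P_{\rm hyp}(Z)\ge a-\delta/2+J_1(x)$. In both cases
$$e^{n\epsilon}P_\Lambda(E)\ge F_1(t')-C_\rho\sqrt\beta .$$
Since $F_1>F$ on $[\tau_1,V]$, we can fix $\epsilon$ so that $e^{-n\epsilon}F_1(t')-F(t)$ is bounded below by a positive constant. By Lemma \ref{twist}(b), $\beta\to0$ uniformly in $E$ as $\Lambda\to\infty$. So $P_\Lambda(E)\ge F(t)$ for large $\Lambda$.
\end{proof}

This completes the proof of Theorem \ref{real}.

\section{Restrictions on the profile}

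We first prove the converse of Theorem \ref{real}. The argument uses two standard devices: averaging over balls, as in \cite{Ga} and \cite{FN}, and splitting a minimizing sequence into a convergent and a divergent part, as in \cite{RR}.

\begin{Thm}\label{nec}
Let $M$ be complete and connected, of infinite volume. Then $I_M$ is left-continuous and has at most countably many discontinuities. If $M$ has no isoperimetric region, then $I_M$ is admissible.
\end{Thm}

\begin{proof}
Fix $t_0$ and a compact set $K$ with $|K|\ge t_0+1$, and let $K'$ be its $1$-neighbourhood. If $|E|\le t_0$ and $r$ is small, then
$$\int_{K'}|B(x,r)\setminus E|\,dx\ge\int_{K\setminus E}|B(y,r)|\,dy\ge cr^n .$$
So for small $s$ we can increase the volume of $E$ by exactly $s$, by adding a ball of radius $O(s^{1/n})$ centred in $K'$. Thus
\begin{equation}\label{up}
I_M(t+s)\le I_M(t)+Cs^\alpha\qquad(t\le t_0,\ 0<s\le s_0),
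\end{equation}
where $C$ and $s_0$ depend on $M$ and $t_0$. Together with upper semicontinuity, this gives left-continuity. It also shows that the upper and lower limits from the right agree at every point. A function with one-sided limits everywhere has at most countably many discontinuities.

Suppose now that $M$ has no isoperimetric region. The bound at small volumes comes from geodesic balls about a fixed point, so we need only prove subadditivity.

Let $(E_j)$ be a minimizing sequence for the volume $t$. A subsequence converges in $L^1_{\rm loc}$ to a set $E$. By Lemma \ref{cut} we can cut $E_j$ along spheres about a fixed point, with radii tending slowly to infinity, so that $E_j'\to E$ in $L^1$ and $P(E_j')+P(E_j'')\le I_M(t)+o(1)$. Then $|E_j''|\to t-|E|$ and $\limsup P(E_j'')\le I_M(t)-P(E)$.

Let $\Omega$ be a compact smooth domain of positive volume. It is disjoint from $E_j''$ for large $j$. We correct the volume of $\Omega\cup E_j''$ by a small ball inside or near $\Omega$, and obtain
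$$I_M(|\Omega|+t-|E|)\le P(\Omega)+I_M(t)-P(E).$$
If $|E|>0$, taking $|\Omega|=|E|$ shows that $E$ is an isoperimetric region. So $|E|=0$, and the inequality gives $I_M(s+t)\le I_M(s)+I_M(t)$.
\end{proof}

\begin{Cor}\label{count}
Let $n\ge2$. A set $S\subset(0,\infty)$ is the set of discontinuities of the profile of a complete connected $n$-manifold of infinite volume if and only if it is at most countable. There is also such a manifold whose profile is positive, continuous and nowhere differentiable.
\end{Cor}

\begin{proof}
Necessity is part of Theorem \ref{nec}. If $S=\{s_1,s_2,\dots\}$, let
$$f(t)=t\Big(1+\sum_{i:\,s_i\ge t}2^{-i}\Big).$$
This function is left-continuous and at most $2t$, and it is discontinuous exactly on $S$. It is subadditive because $f(t)/t$ is nonincreasing. So Theorem \ref{real} applies.

For the last statement take $f(t)=t+\sum_{i\ge0}2^{-i}d(2^it,\Z)$. The sum is Takagi's nowhere differentiable function. Each term is subadditive, and $f(t)=O(t\log(1/t))$ as $t\to0$.
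\end{proof}

We turn to conditions that rule out jumps. The proof in \cite{FN} removes one small ball from a set, and noncollapsing is used to find a ball that carries enough volume. We remove many pieces instead, and control only the ratio of cost to volume for each. For surfaces the pieces come from a conformal map to the sphere, an idea used by Korevaar \cite{Ko}; see also \cite{BS}.

\begin{Thm}\label{hold}
Let $M$ be complete and connected. Suppose that its Ricci curvature is bounded below, or that $M$ is an orientable surface of finite genus. Then $I_M$ is locally H\"older continuous with exponent $(n-1)/n$.
\end{Thm}

\begin{proof}
We begin with the removal of one piece.

\begin{Cl}
There are $C,s_0>0$ with the following property. For every bounded set $A$ and every $0<u<\min(|A|,s_0)$, there is $A'\subset A$ such that
$$0<|A\setminus A'|\le u,\qquad P(A')\le P(A)+Cu^{-1/n}|A\setminus A'|.$$
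\end{Cl}

\begin{proof}
In the first case we rescale so that ${\rm Ric}\ge-(n-1)$. Let $s_0$ be the volume of the unit ball of $\HH^n$, and let $r<1$ be the radius of the ball of volume $u$ in $\HH^n$. Then $r\ge cu^{1/n}$. Put $m_x(\rho)=|A\cap B(x,\rho)|$. By Fubini's theorem and the Bishop--Gromov inequality, there is $Q=Q(n)$ such that
$$\int_Mm_x(r)\,dx=\int_A|B(y,r)|\,dy\le Q\int_A|B(y,r/2)|\,dy=Q\int_Mm_x(r/2)\,dx .$$
These integrals are finite and positive, so some $x$ satisfies $0<m_x(r)\le Qm_x(r/2)$. By the coarea formula there is $\rho\in(r/2,r)$ such that $A'=A\setminus B(x,\rho)$ has
$$P(A')\le P(A)+\frac{2m_x(r)}r\le P(A)+\frac{2Q}r\,m_x(\rho).$$
Finally $0<m_x(\rho)\le u$ by Bishop's inequality.

Now let $M$ be an orientable surface of genus $\gamma$. A neighbourhood of $A$ embeds isometrically in a closed orientable surface of genus at most $\gamma$. By the Riemann--Roch theorem, that surface has a nonconstant holomorphic map $\Phi$ to the round sphere $S^2$ of degree at most $\gamma+1$. Let $\mu$ be the image under $\Phi$ of area on $A$. It is absolutely continuous.

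Let $Q$ be such that every ball in $S^2$ is covered by $Q$ balls of half the radius. Choose $r$ so that the largest $\mu$-measure of a ball of radius $r$ is $u/Q$, and let this be attained at $B(z,r)$. Then $\mu(B(z,2r))\le u$. Put $h=d(z,\Phi(\cdot))$. By the Cauchy--Schwarz inequality and the conformal invariance of energy,
$$\int_{A\cap\{h<2r\}}|\nabla h|\le\sqrt u\,\sqrt{4\pi r^2(\gamma+1)} .$$
So for some $\rho\in(r,2r)$, removing $\{h<\rho\}$ from $A$ adds at most $\sqrt{4\pi(\gamma+1)u}$ to the perimeter. The area removed lies between $u/Q$ and $u$.
\end{proof}

Let $E$ be bounded, of volume $t$, and let $0<s<\min(t,s_0)$. Consider the sets $A\subset E$ such that $u(A)=s-|E\setminus A|$ is nonnegative and
$$P(A)\le P(E)+\frac C\alpha\big(s^\alpha-u(A)^\alpha\big).$$
This family contains $E$ and is compact in $L^1$. So $u$ attains its minimum on it, say at $A$. If $u=u(A)>0$, the claim gives $A'$ with $0\le u'=u(A')<u$. By concavity $\alpha u^{-1/n}(u-u')\le u^\alpha-(u')^\alpha$, so $A'$ belongs to the family, a contradiction. Hence $u(A)=0$, and
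$$I_M(t-s)\le I_M(t)+\frac C\alpha s^\alpha .$$
The opposite estimate is \eqref{up} if $|M|=\infty$. If $|M|<\infty$, it follows from $I_M(t)=I_M(|M|-t)$.
\end{proof}

\section{Discussion and further questions}

Theorem \ref{hold} shows that two features of our examples cannot be avoided when $f$ is discontinuous. The Ricci curvature must be unbounded below, and an orientable surface must have infinite genus. In higher dimensions no topology is needed, but our proof uses the rotational symmetry of $\HH^n$.

\begin{Qu}
Let $M$ be a connected open manifold of dimension at least $3$. Is every admissible function the profile of a complete metric on $M$?
\end{Qu}

When isoperimetric regions exist the profile need not be subadditive, as the convex examples of \cite{GP} show. In that generality Corollary \ref{count} describes the possible sets of discontinuities, but we do not know a description of the profiles themselves.

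\begin{Qu}
Which functions are profiles of complete $n$-manifolds of infinite volume, if isoperimetric regions are allowed?
\end{Qu}

\end{document}
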